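\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SG}{\mathcal{S}_\Gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Cauchy integrals without the Carleson condition]
{Cauchy integrals over rectifiable curves without the Carleson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
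We characterize the rectifiable Jordan curves on which the Cauchy singular operator is bounded from $L^p$ to $L^q$, where $1<p\le\infty$ and $0<q<p$. The criterion is that the curvature potential of arclength belongs to $L^s$ with $1/s=1/q-1/p$, and it remains valid for arbitrary measures without atoms. We also prove that all Cauchy integrals over a rectifiable Jordan curve are of bounded type in the interior domain if and only if the Riemann map satisfies $\log\varphi'\in H^1$. In particular, there is a Smirnov domain in which the Cauchy integral of some continuous function is not of bounded type.
\end{abstract}

\maketitle

\section{Introduction}

The Cauchy integral of an integrable function $h$ over a rectifiable Jordan curve $\Gamma$ is analytic in the interior domain $D_+$ and in the exterior domain $D_-$. A basic problem is to decide to which classes of analytic functions it belongs. If $\Gamma$ is a circle, the answer is given by the theorems of M.~Riesz and Smirnov: the integral lies in the Hardy space $H^p$ if $h\in L^p$ and $1<p<\infty$, and it lies in every $H^q$ with $q<1$ if $h\in L^1$. In particular, it is always of bounded type, that is, a quotient of two bounded analytic functions.

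On a general curve the Hardy spaces are replaced by the Smirnov classes $E^p$, and the problem is governed by the Cauchy singular operator $\SG$. David \cite{Da} proved that $\SG$ is bounded on $L^p(\Gamma)$, $1<p<\infty$, exactly when $\Gamma$ is a Carleson curve. This means that the function
\[
M_\Gamma(z)=\sup_{r>0}\frac{|\Gamma\cap D(z,r)|}{r},\qquad z\in\Gamma,
\]
is bounded, where $|\cdot|$ denotes length. His theorem is the foundation of the modern theory of singular integral equations on curves, see \cite{BK}.

Much less is known when $M_\Gamma$ is unbounded. The Cauchy integral still has boundary values almost everywhere, as a consequence of Calder\'on's theorem \cite{Ca}, but they may be less integrable than $h$. The classes of domains defined by properties of Cauchy integrals were studied by Havin \cite{Ha} and Tumarkin \cite{Tu1, Tu2}, and their role in boundary value problems is described in \cite{KKP}. Khuskivadze and Paatashvili \cite{KP} took up the question of when $\SG$ is bounded from $L^p$ to $L^q$ with $q<p$, and answered it for contours made of concentric circles. To our knowledge, no criterion has been available for general curves, either for this question or for the question of when all Cauchy integrals are of bounded type.

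In this paper we answer both questions. The first answer involves the potential
\[
U_\Gamma(x)=M_\Gamma(x)+\bigg(\int_\Gamma\int_\Gamma\frac{|dy||dz|}{R(x,y,z)^2}\bigg)^{1/2}
\]
introduced by Verdera \cite{Ve}, where $R(x,y,z)$ is the radius of the circle through $x,y,z$. We show that, for $1<p\le\infty$ and $0<q<p$,
\[
\SG:L^p(\Gamma)\to L^q(\Gamma)\text{ is bounded}
\quad\Longleftrightarrow\quad
U_\Gamma\in L^s(\Gamma),\quad \frac1s=\frac1q-\frac1p.
\]
In contrast with David's theorem, the curvature term cannot be dropped. The condition $M_\Gamma\in L^s$ is necessary, the condition $M_\Gamma\in L^{3s/2}$ is sufficient, and the exponent $3s/2$ cannot be lowered. It follows that Smirnov's theorem holds on $\Gamma$ if and only if $M_\Gamma\in L^t$ for every finite $t$.

The second answer is that all Cauchy integrals are of bounded type in $D_+$ if and only if $\log M_\Gamma$ is integrable with respect to the harmonic measure of $D_+$. This in turn holds if and only if $\log\varphi'\in H^1$, where $\varphi$ is a conformal map of the unit disk onto $D_+$. The condition is strictly stronger than Smirnov's condition that $\varphi'$ be outer.

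The proofs rest on the work of Melnikov, Verdera, Tolsa, Nazarov, Treil, and Volberg on curvature and analytic capacity. Sufficiency comes from the observation that any measure, once divided by its own potential, has an $L^2$-bounded Cauchy transform. Necessity comes from a lower bound in measure for Cauchy integrals on sets of small analytic capacity.

In Section \ref{prelsec}, we state the results that we need from the literature. In Section \ref{potsec}, we study the curvature potential. In Section \ref{pqsec}, we characterize boundedness from $L^p$ to $L^q$. In Section \ref{nevsec}, we treat Cauchy integrals of bounded type. A factorization lemma is proved in Appendix \ref{app}.

\section{Preliminaries}\label{prelsec}

Unless it is called complex, a {\it measure} is a finite positive Borel measure on $\C$ with compact support. We write $\|\sigma\|$ for the total variation of $\sigma$, $D(z,r)$ for an open disk, and $m$ for normalized Lebesgue measure on $\T=\partial\D$. The letters $c$ and $C$ denote positive constants which may change from line to line.

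We will use several times that if $a_1,\dots,a_n\in\C$ and $\epsilon_1,\dots,\epsilon_n$ are independent random signs, then
\begin{equation}\label{signs}
\mathbb{P}\Big(\Big|\sum_i\epsilon_ia_i\Big|\ge|a_j|\Big)\ge\frac12\quad\text{for each } j.
\end{equation}
This holds because reversing $\epsilon_j$ changes the sum by $\pm2a_j$.

\subsection{Cauchy integrals}
For a complex measure $\sigma$, let
\[
\CC\sigma(z)=\int\frac{d\sigma(y)}{y-z}\quad(z\notin\supp\sigma),\qquad
\CC_*\sigma(z)=\sup_{\epsilon>0}\bigg|\int_{|y-z|>\epsilon}\frac{d\sigma(y)}{y-z}\bigg|.
\]
Given a measure $\mu$, the {\it restricted norm} of $\CC$ from $L^p(\mu)$ to $L^q(\mu)$ is the least $N\in[0,\infty]$ such that
\[
\|\CC(f\mu)\|_{L^q(\mu|_G)}\le N\|f\|_{L^p(\mu)}
\]
whenever $f$ is a bounded Borel function and $G$ is a compact set disjoint from $\supp f$.

Throughout, $\Gamma\subset\C$ is a rectifiable Jordan curve, oriented counterclockwise and equipped with arclength. For $h\in L^1(\Gamma)$, we set
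\[
\CC_\Gamma h(z)=\frac1{2\pi i}\int_\Gamma\frac{h(y)\,dy}{y-z}\quad(z\notin\Gamma),\qquad
\SG h(z)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{h(y)\,dy}{y-z}\quad(z\in\Gamma).
\]
The principal value exists a.e., see \cite{Ca} and Chapter 8 of \cite{T5}.

\subsection{Smirnov and Nevanlinna classes}\label{classsubsec}
Let $\varphi:\D\to D_+$ be a conformal map. Then $\varphi'\in H^1$, and the harmonic measure $\omega=m\circ\varphi^{-1}$ satisfies
\begin{equation}\label{kdef}
d\omega=k\,|dz|,\qquad k\circ\varphi=\frac1{2\pi|\varphi'|},\qquad\log k\in L^1(\omega).
\end{equation}
For $0<q<\infty$, the class $E^q(D_+)$ consists of the analytic functions $F$ such that $(F\circ\varphi)(\varphi')^{1/q}\in H^q$. The $H^q$ quasinorm of this product is a constant multiple of the $L^q(\Gamma)$ quasinorm of the boundary values of $F$. The class $E^q(D_-)$ is defined in the same way by means of a conformal map of the exterior disk which fixes $\infty$. These classes are complete, contain all bounded analytic functions, and contain the locally uniform limits of their bounded sequences.

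We write $F\in N(D_+)$ if $F\circ\varphi$ is of bounded type, and $F\in N^+(D_+)$ if $F\circ\varphi$ is the quotient of a bounded analytic function and a bounded outer function. The domain $D_+$ is a {\it Smirnov domain} if $\varphi'$ is outer. These notions are treated in Chapters 2 and 10 of \cite{Du}.

\subsection{Curvature and analytic capacity}
The Menger curvature of three distinct points is
\begin{equation}\label{menger}
c(x,y,z)=\frac1{R(x,y,z)}=\frac{2\dist(x,L_{yz})}{|x-y||x-z|}\le\frac2{|x-y|},
\end{equation}
where $L_{yz}$ is the line through $y$ and $z$. We set $c(x,y,z)=0$ if two of the points coincide. For a measure $\mu\ne0$, let
\[
M_\mu(x)=\sup_{r>0}\frac{\mu(D(x,r))}r,\qquad
c_\mu(x)^2=\iint c(x,y,z)^2\,d\mu(y)d\mu(z),\qquad U_\mu=M_\mu+c_\mu.
\]
The {\it curvature potential} $U_\mu$ is positive and lower semicontinuous, tends to zero at infinity, and increases with $\mu$. When $\mu$ is arclength on $\Gamma$, we recover $M_\Gamma$ and $U_\Gamma$. Note that $M_\Gamma\ge1$ on $\Gamma$.

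A measure $\nu$ has {\it linear growth} if $M_\nu$ is bounded. We call $\nu$ {\it admissible} if $M_\nu\le2$ on $\C$ and
\[
\iiint_{E^3}c(x,y,z)^2\,d\nu(x)d\nu(y)d\nu(z)\le3\nu(E)\quad\text{for every Borel set }E.
\]

\begin{theorem}\label{T1th}
Let $\nu$ be admissible. Then
\[
\|\CC_*(f\nu)\|_{L^r(\nu)}\le C_r\|f\|_{L^r(\nu)},\quad 1<r<\infty,
\]
and $\nu(\{\CC_*\sigma>\lambda\})\le C\|\sigma\|/\lambda$ for every complex measure $\sigma$ and every $\lambda>0$. The constants do not depend on $\nu$.
\end{theorem}
\begin{proof}
This combines the curvature criterion for $L^2$-boundedness \cite{MV, NTV1, T1} with the maximal estimates of \cite{NTV2}. See Chapters 2 and 3 of \cite{T5}.
\end{proof}

The {\it analytic capacity} of a compact set $E$ is $\gamma(E)=\sup|F'(\infty)|$, the supremum being over all analytic functions $F$ on $\C\setminus E$ with $|F|\le1$.

\begin{theorem}\label{capth}
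Let $E$ be compact. The following statements hold with absolute constants.
\begin{enumerate}[$(a)$]
\item Let $\nu$ be a measure on $E$ without atoms. If the restricted norm of $\CC$ on $L^2(\nu)$ is at most $A>0$, then $\nu(E)\le CA\gamma(E)$. In particular, $\nu(E)\le C\gamma(E)$ if $\nu$ is admissible.
\item If $\sigma$ is a measure and $U_\sigma>\lambda>0$ on $E$, then $\gamma(E)\le C\|\sigma\|/\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
In $(a)$, a theorem of Liaw and Treil \cite{LT} shows that the truncated Cauchy operators have norm at most $CA$ on $L^2(\nu)$. Since $\nu$ has no atoms, this forces $M_\nu\le CA$, and the lower bound for $\gamma(E)$ is then found in Chapter 4 of \cite{T5}. Part $(b)$ is due to Tolsa. It is proved for the capacity $\gamma_+$ in Section 3 of \cite{T2}, and $\gamma\le C\gamma_+$ by \cite{T3}.
\end{proof}

\begin{theorem}\label{jonesth}
If $\nu$ is a measure on a continuum $\Sigma$ of finite length and $M_\nu\le1$ on $\C$, then $\int U_\nu^2\,d\nu\le C|\Sigma|$, where $C$ is absolute.
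\end{theorem}
\begin{proof}
This consequence of the traveling salesman theorem \cite{Jo} is due to Jones. See Chapter 3 of \cite{T5}, or combine \cite{Jo} with Theorem 1.4 of \cite{AT}.
\end{proof}

\section{The curvature potential}\label{potsec}

\subsection{Normalization}
All our upper bounds for Cauchy integrals come from the next lemma. We use the convention $1/\infty=0$.

\begin{lemma}\label{normlemma}
Let $\mu\neq0$ be a measure. Then $\int_{D(z,r)}M_\mu^{-1}d\mu\le2r$ for every disk $D(z,r)$, and the measure $\nu=U_\mu^{-1}\mu$ is admissible.
\end{lemma}
\begin{proof}
If $x\in D(z,r)$, then $D(z,r)\subset D(x,2r)$, and so $M_\mu(x)\ge\mu(D(z,r))/(2r)$. This gives the first claim, and hence $M_\nu\le2$.

In any triple of points, one of the points has the smallest value of $U_\mu$. Since $c(x,y,z)$ is symmetric,
\begin{align*}
\iiint_{E^3}c^2\,d\nu\,d\nu\,d\nu
&\le3\int_E\iint_{\{U_\mu(y),\,U_\mu(z)\ge U_\mu(x)\}}\frac{c(x,y,z)^2}{U_\mu(y)U_\mu(z)}\,d\mu(y)d\mu(z)\,d\nu(x)\\
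&\le3\int_E\frac{c_\mu(x)^2}{U_\mu(x)^2}\,d\nu(x)\le3\nu(E).\qedhere
\end{align*}
\end{proof}

\subsection{A maximum principle}
The following lemma is a local form of estimates used by Tolsa in \cite{T2, T3}.

\begin{lemma}\label{maxlemma}
There is an absolute constant $K\ge2$ with the following property. Let $t>0$ and $\Omega=\{U_\mu>t\}$. If $U_\mu(x)>Kt$ and $d=\dist(x,\C\setminus\Omega)$, then
\[
U_{\mu|_{D(x,d/4)}}(x)>t.
\]
Consequently,
\begin{equation}\label{capest}
\gamma(E)\le\frac Ct\,\mu(\{U_\mu>t\})\quad\text{for every compact }E\subset\{U_\mu>Kt\}.
\end{equation}
\end{lemma}
\begin{proof}
The set $\Omega$ is open and bounded. Choose $x'\notin\Omega$ with $|x-x'|=d$, and let $\mu_0=\mu|_{D(x,d/4)}$. For $r\ge d/4$, we have $\mu(D(x,r))\le\mu(D(x',5r))\le5tr$. Hence
\begin{equation}\label{tail}
M_\mu(x)\le5t+M_{\mu_0}(x),\qquad\int_{|y-x|\ge d/4}\frac{d\mu(y)}{|x-y|^2}\le\frac{Ct}d.
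\end{equation}

The pairs $(y,z)$ which do not lie in $D(x,d/4)^2$ are of two kinds. In a pair of the first kind, one point lies in $D(x,2d)$ and the other lies outside $D(x,d/4)$. By \eqref{menger} and \eqref{tail}, these pairs contribute at most $C\mu(D(x,2d))\,t/d\le Ct^2$ to $c_\mu(x)^2$. In a pair of the second kind, both points lie outside $D(x,2d)$. Then $|x'-y|\le\frac32|x-y|$ and $|x'-z|\le\frac32|x-z|$, so \eqref{menger} gives
\[
c(x,y,z)\le\frac94c(x',y,z)+\frac{2d}{|x-y||x-z|}.
\]
Since $c_\mu(x')\le t$, these pairs also contribute at most $Ct^2$.

Thus $U_\mu(x)\le Ct+U_{\mu_0}(x)$, which proves the first claim. It implies that $U_{\mu|_\Omega}>t$ on $E$, so \eqref{capest} follows from Theorem \ref{capth}$(b)$.
\end{proof}

\subsection{Comparison of $U_\Gamma$ and $M_\Gamma$}
The exponent $3/2$ below has the same origin as in Murai's lower bound for the analytic capacity of subsets of a curve \cite{Mu}.

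\begin{proposition}\label{compprop}
If $0<s<\infty$, then
\[
\int_\Gamma M_\Gamma^s\,|dz|\le\int_\Gamma U_\Gamma^s\,|dz|\le C_s\int_\Gamma M_\Gamma^{3s/2}\,|dz|.
\]
\end{proposition}
\begin{proof}
Only the second inequality needs proof. Let $t,A>0$ and $\Omega=\{U_\Gamma>t\}$. By Vitali's covering lemma, there are points $x_i\in\Gamma\cap\Omega$ such that, with $d_i=\dist(x_i,\C\setminus\Omega)$, the disks $D(x_i,d_i/50)$ are disjoint and the disks $D_i=D(x_i,d_i/10)$ cover $\Gamma\cap\Omega$. The disks $D_i^*=D(x_i,d_i/2)\subset\Omega$ then have bounded overlap. Let $\ell_i=|\Gamma\cap D_i^*|$.

The set $\Gamma\cap D_i$ lies in a continuum of length at most $C\ell_i$. Indeed, if $\Gamma\subset D_i^*$, we take $\Gamma$. Otherwise $\ell_i\ge d_i/2$, and we take $(\Gamma\cap D_i)\cup\partial D_i$.

Let $F$ be a compact subset of $\Gamma\cap D_i$ of positive length on which $U_\Gamma>Kt$ and $M_\Gamma\le A$. Let $\nu$ be arclength on $F$ divided by $2A$, so that $M_\nu\le1$ on $\C$. Lemma \ref{normlemma}, Theorem \ref{capth}$(a)$, H\"older's inequality, and Theorem \ref{jonesth} give
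\[
C\gamma(F)\ge\int\frac{d\nu}{U_\nu}\ge\|\nu\|^{3/2}\bigg(\int U_\nu^2\,d\nu\bigg)^{-1/2}\ge c\,\|\nu\|^{3/2}\ell_i^{-1/2}.
\]
On the other hand, for $x\in F$, the disk in Lemma \ref{maxlemma} is contained in $D_i^*$. Hence $\gamma(F)\le C\ell_i/t$ by Theorem \ref{capth}$(b)$. It follows that $|F|=2A\|\nu\|\le CAt^{-2/3}\ell_i$.

We take $A=\eta t^{2/3}$ and sum over $i$. With all level sets understood as subsets of $\Gamma$, we obtain
\[
|\{U_\Gamma>Kt\}|\le C\eta\,|\{U_\Gamma>t\}|+|\{M_\Gamma>\eta t^{2/3}\}|.
\]
The finite quantity $I(T)=\int_0^Tst^{s-1}|\{U_\Gamma>t\}|\,dt$ therefore satisfies
\[
K^{-s}I(T)\le C\eta I(T)+\eta^{-3s/2}\int_\Gamma M_\Gamma^{3s/2}|dz|.
\]
It remains to fix a small $\eta>0$ and let $T\to\infty$.
\end{proof}

\begin{example}\label{sharpex}
For each $s>0$, there is a rectifiable Jordan curve such that $M_\Gamma\in L^t(\Gamma)$ for all $t<3s/2$ but $U_\Gamma\notin L^s(\Gamma)$. The construction is modeled on the four-corner Cantor set \cite{Ga}.

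{\it Step 1: An arc.} For $x\in[0,1)$ with digits $x_1,x_2,\dots$ in base $4$, let
\[
g_n(x)=\sum_{l\le n,\ x_l=1}4^{-l}+n\dist(x,n^{-1}4^{-n}\Z).
\]
Adding vertical segments at the jumps turns the graph of $g_n$ into an arc $\Lambda_n$ from $0$ to $1$ in the unit square. The jumps at points of $4^{-l}\Z\setminus4^{1-l}\Z$ have size at most $\frac43\cdot4^{-l}$. For each $l\le n$, they therefore contribute at most $Cr$ to $|\Lambda_n\cap D(z,r)|$. Elsewhere $|g_n'|=n$ a.e. Hence
\begin{equation}\label{blockupper}
|\Lambda_n\cap D(z,r)|\le Cnr,\qquad|\Lambda_n|\le Cn.
\end{equation}

Let $\pi_n$ be the lift of Lebesgue measure to the graph, and fix a large integer $b$. Consider a $4$-adic interval $I$ of length $4^{-l}$, where $l\le n-b$. After translation and dilation by $4^l$, the graph over $I$ lies in the unit square. It contains three pieces, lying over intervals of length $4^{-b}$ in different quarters of $[0,1)$, which are within $C4^{-b}$ of the points $0$, $(1+i)/4$, and $1/2$. If $b$ is large, any three points $y_1,y_2,y_3$ taken from these pieces span a triangle of area at least $1/32$. For any $z$ in the unit square, one of the triangles $zy_iy_j$ then has area at least $1/96$, so that $c(z,y_i,y_j)\ge c$. By scale invariance,
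\[
\iint c(z,y,y')^2\,d\pi_n(y)d\pi_n(y')\ge c
\]
for every $z$ on the graph over $I$, the integral being over the pairs which lie over different quarters of $I$. These sets of pairs are disjoint for different $l$. Since arclength dominates $n\pi_n$, we conclude that, for $n\ge2b$,
\begin{equation}\label{blocklower}
U_{\Lambda_n}\ge cn^{3/2}\quad\text{on a subset of $\Lambda_n$ of length at least $n$}.
\end{equation}

{\it Step 2: The curve.} Let $\theta=2^{-3s/2}$ and $I_j=[\theta^{j+1},\theta^j]$ for $j\ge0$. Whenever $2^j\ge2b$, replace the initial subinterval of $I_j$ of length $2^{-j}|I_j|$ by a similar copy of $\Lambda_{2^j}$. Close the resulting arc from $0$ to $1$ with a semicircle in the lower half-plane. This gives a Jordan curve $\Gamma$.

Let $\Gamma_j$ be the subarc corresponding to $I_j$. By \eqref{blockupper}, $|\Gamma_j|\le C\theta^j$, where the constants now depend on $s$. A disk of radius $r<c\theta^j$ centered on $\Gamma_j$ meets $\Gamma_i$ only if $|i-j|\le1$. A larger one meets $\Gamma_i$ only if $\theta^i\le Cr$, and the same is true of any disk centered on the semicircle. Thus $M_\Gamma\le C2^j$ on $\Gamma_j$, and $M_\Gamma$ is bounded on the semicircle. Using also \eqref{blocklower}, which is invariant under similarities, we find for $t<3s/2$ that
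\[
\int_\Gamma M_\Gamma^t|dz|\le C\sum_j\theta^j2^{jt}<\infty,\qquad
\int_\Gamma U_\Gamma^s|dz|\ge c\sum_{2^j\ge2b}\theta^j2^{3sj/2}=\infty.
\]
\end{example}

\section{Boundedness from $L^p$ to $L^q$}\label{pqsec}

In this section, $0<q<p\le\infty$ and $s\in(0,\infty)$ is defined by $1/s=1/q-1/p$. We first state the result for measures and then its consequences for curves.

\begin{theorem}\label{measureth}
Let $p>1$ and let $\mu\ne0$ be a measure without atoms. The following elements of $[0,\infty]$ are comparable, with constants depending only on $p$ and $q$:
\begin{itemize}
\item the norm $N_1$ of $f\mapsto\CC_*(f\mu)$ from $L^p(\mu)$ to $L^q(\mu)$;
\item the restricted norm $N_2$ of $\CC$ from $L^p(\mu)$ to $L^q(\mu)$;
\item the supremum $N_3$ of $\big(\sum_j\mu(E_j)^{s+1}\gamma(E_j)^{-s}\big)^{1/s}$ over all finite families of disjoint compact sets $E_j$ with $\mu(E_j)>0$;
\item $N_4=\|U_\mu\|_{L^s(\mu)}$.
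\end{itemize}
The inequalities $N_4\le CN_3$ and $N_3\le CN_2$ also hold for $p=1$.
\end{theorem}

\begin{theorem}\label{curveth}
Let $p>1$, let $\Gamma$ be a rectifiable Jordan curve, and let $D$ be either $D_+$ or $D_-$. The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $\SG$ is bounded from $L^p(\Gamma)$ to $L^q(\Gamma)$.
\item $\CC_\Gamma h\in E^q(D)$ for every $h\in L^p(\Gamma)$.
\item $U_\Gamma\in L^s(\Gamma)$.
\end{enumerate}
If $p=\infty$, then $L^\infty(\Gamma)$ may be replaced by $C(\Gamma)$ in $(b)$. The statements imply that $M_\Gamma\in L^s(\Gamma)$. They hold if $M_\Gamma\in L^{3s/2}(\Gamma)$, and here $3s/2$ cannot be replaced by a smaller exponent.
\end{theorem}

\begin{corollary}\label{smirnovcor}
Let $1<p\le\infty$. The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $\CC\sigma\in E^q(D_+)$ for every complex measure $\sigma$ on $\Gamma$ and every $q<1$.
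\item $\SG$ is bounded from $L^p(\Gamma)$ to $L^q(\Gamma)$ for every $q<p$.
\item $M_\Gamma\in L^t(\Gamma)$ for every $t<\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
Whenever principal values exist, the norm of the principal value operator lies between $N_2$ and $N_1$. Thus Theorem \ref{measureth} also covers bounded contours of finite length with infinitely many components, such as those in \cite{KP}. Moreover, a bi-Lipschitz map of the plane changes analytic capacity by a bounded factor \cite{T4}. The description by $N_3$ therefore shows that the class of curves in Theorem \ref{curveth} is invariant under such maps.
\end{remark}

\subsection{A lower bound in measure}
The first lemma is a version of the factorization theorems of Grothendieck, Nikishin \cite{Ni}, and Maurey \cite{Ma}.

\begin{lemma}\label{factlemma}
Let $\mu$ be a probability measure, let $R$ and $B$ be disjoint compact sets, and let $A>0$ and $0<\delta<1$. Suppose that
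\begin{equation}\label{inmeasure}
\mu(\{z\in B:|\CC(f\mu)(z)|>A\})\le\delta\quad\text{for every Borel function $f$ with }|f|\le1_R.
\end{equation}
Then there are a Borel set $R'\subset R$ and a Borel function $v$ with $0\le v\le1_B$ such that $\mu(R\setminus R')\le\delta$, $\int_B(1-v)d\mu\le3\delta$, and
\[
\int_B|\CC(f1_{R'}\mu)|^2v\,d\mu\le C_\delta A^2\int_{R'}|f|^2d\mu
\]
for every bounded Borel function $f$.
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\begin{lemma}\label{testlemma}
There is an absolute constant $c_0>0$ with the following property. Let $\mu$ be a measure without atoms, let $E$ be a compact set with $\mu(E)>0$, and let $A>0$ satisfy $A\gamma(E)\le c_0\mu(E)$. Then there are disjoint compact sets $R,B\subset E$ and a Borel function $f$ such that
\[
|f|\le1_R,\qquad\mu(B)\ge\frac{\mu(E)}{32},\qquad|\CC(f\mu)|>A\ \text{ on }B.
\]
\end{lemma}
\begin{proof}
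Restricting $\mu$ to $E$ and dividing $\mu$ and $A$ by $\mu(E)$, we may assume that $\mu$ is a probability measure on $E$. Suppose the conclusion fails. By inner regularity, \eqref{inmeasure} then holds with $\delta=1/32$ for all disjoint compact $R,B\subset E$. We will show that $A\gamma(E)\ge c$, which is a contradiction if $c_0$ is small.

We use a splitting device from \cite{LT}. Divide the intersection of $E$ with each dyadic square of side $2^{-n}$ into two Borel sets of equal measure. Choose compact subsets $R_n$ and $B_n$ of the union of the first halves and of the union of the second halves, omitting a total measure less than $1/n$. Testing against continuous functions shows that $1_{R_n}$ and $1_{B_n}$ tend to $1/2$ weak$^*$ in $L^\infty(\mu)$.

Let $R_n'$ and $v_n$ be given by Lemma \ref{factlemma}. Along a subsequence, $1_{R_n'}\to a$ and $v_n\to b$ weak$^*$, where
\[
0\le a,b\le\tfrac12,\qquad\int(\tfrac12-a)\,d\mu\le\delta,\qquad\int(\tfrac12-b)\,d\mu\le3\delta.
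\]
By Chebyshev's inequality, the set $F=\{a\ge1/4,\ b\ge1/4\}$ has measure at least $1-16\delta=1/2$.

Let $f$ be bounded and let $G$ be a compact set disjoint from $\supp f$. Then $\CC(f1_{R_n'}\mu)\to\CC(fa\mu)$ pointwise and boundedly on $G$. Hence
\[
\int_G|\CC(fa\mu)|^2b\,d\mu\le CA^2\int|f|^2a\,d\mu.
\]
Replacing $f$ by $f1_F/a$, we see that the restricted norm of $\CC$ on $L^2(\mu|_F)$ is at most $CA$. Theorem \ref{capth}$(a)$ now gives $1/2\le\mu(F)\le CA\gamma(E)$.
\end{proof}

\subsection{Proof of Theorem \ref{measureth}}
Clearly $N_2\le N_1$. We prove three more inequalities.

\subsubsection{Proof that $N_1\le CN_4$}
Write $U=U_\mu$ and suppose $U\in L^s(\mu)$. Then $\mu=U\nu$, where $\nu$ is admissible by Lemma \ref{normlemma}. Let
\[
r=q\Big(1+\frac1s\Big)=1+q\Big(1-\frac1p\Big),\qquad\frac1r+\frac1{r'}=1.
\]
Then $1<r<\infty$ and
\[
\frac1q=\frac1r+\frac1{rs},\qquad\frac1r=\frac1p+\frac1{r's}.
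\]
H\"older's inequality, Theorem \ref{T1th} applied to $fU$, and H\"older's inequality again yield
\begin{align*}
\|\CC_*(f\mu)\|_{L^q(\mu)}
&\le N_4^{1/r}\|\CC_*(fU\nu)\|_{L^r(\nu)}\le CN_4^{1/r}\|fU\|_{L^r(\nu)}\\
&=CN_4^{1/r}\|fU^{1/r'}\|_{L^r(\mu)}\le CN_4\|f\|_{L^p(\mu)}.
\end{align*}

\subsubsection{Proof that $N_3\le CN_2$}
Here $p=1$ is allowed. Let $E_1,\dots,E_n$ be disjoint compact sets of positive measure, and let $A_j>0$ satisfy $A_j\gamma(E_j)\le c_0\mu(E_j)$. Lemma \ref{testlemma} provides $R_j$, $B_j$, and $f_j$. The function $f=\sum_j\epsilon_jA_j^{s/p}f_j$ is supported in $\bigcup_jR_j$, which is disjoint from $G=\bigcup_jB_j$. Let $S=\sum_jA_j^s\mu(E_j)$. Then $\|f\|_{L^p(\mu)}\le S^{1/p}$ for every choice of signs. Since $q(1+s/p)=s$, it follows from \eqref{signs} that
\[
\frac S{64}\le\frac12\sum_jA_j^s\mu(B_j)\le\E\int_G|\CC(f\mu)|^qd\mu\le N_2^qS^{q/p}.
\]
Thus $S^{1/s}\le64^{1/q}N_2$. We now let each $A_j$ increase to $c_0\mu(E_j)/\gamma(E_j)\in(0,\infty]$.

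\subsubsection{Proof that $N_4\le CN_3$}
We follow the scheme used for trace inequalities with classical capacities, cf. \cite{MN}. Suppose $N_3<\infty$. For $j\in\Z$, let $\Omega_j=\{U>K^j\}$. Fix $n\in\Z$, and set
\[
I_n=\sum_{j\le n}K^{js}\mu(\Omega_j)<\infty.
\]
Let $Y_j=\Omega_j\setminus\Omega_{j+1}$ for $j<n$ and $Y_n=\Omega_n$. Choose compact sets $E_j\subset Y_j$ with $\mu(E_j)\ge\mu(Y_j)/2$, discarding those of measure zero. By \eqref{capest}, $\gamma(E_j)\le CK^{-j}\mu(\Omega_{j-1})$. Summing a geometric series and using H\"older's inequality, we find
\begin{align*}
I_n\le C\sum_{j\le n}K^{js}\mu(E_j)
&\le C\bigg(\sum_{j\le n}\frac{\mu(E_j)^{s+1}}{\gamma(E_j)^s}\bigg)^{\frac1{s+1}}
\bigg(\sum_{j\le n}K^{j(s+1)}\gamma(E_j)\bigg)^{\frac s{s+1}}\\
&\le C(N_3I_n)^{\frac s{s+1}}.
\end{align*}
Hence $I_n\le CN_3^s$. Letting $n\to\infty$ gives $\int U^sd\mu\le CN_3^s$. This completes the proof of Theorem \ref{measureth}.\qed

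\subsection{Proof of Theorem \ref{curveth}}
We apply Theorem \ref{measureth} to arclength on $\Gamma$, noting that $dz$ and $|dz|$ differ by a unimodular factor. The norm of $\pi\SG$ lies between $N_2$ and $N_1$, so $(a)$ and $(c)$ are equivalent.

Suppose $(b)$ holds. By the closed graph theorem, $\CC_\Gamma:L^p(\Gamma)\to E^q(D)$ is bounded. Since $\CC_\Gamma h$ is continuous across $\Gamma\setminus\supp h$, we obtain $N_2<\infty$, and $(c)$ follows. If $p=\infty$ and $(b)$ is assumed only for $C(\Gamma)$, this argument gives the inequality defining $N_2$ for continuous $h$. A bounded Borel function $h$ whose support is disjoint from $G$ is the a.e. limit of continuous functions with the same bound, all supported in one compact set disjoint from $G$. Their Cauchy integrals converge uniformly on $G$, so again $N_2<\infty$.

Suppose $(a)$ holds. If $h$ is rational with poles off $\Gamma$, then $\CC_\Gamma h$ is bounded in $D_\pm$ and has the boundary values $\frac12(\pm h+\SG h)$ a.e. Hence $\|\CC_\Gamma h\|_{E^q(D)}\le C\|h\|_{L^p(\Gamma)}$. Since $\Gamma$ has zero area, these rational functions are dense in $C(\Gamma)$ by the Hartogs--Rosenthal theorem. Every $h\in L^p(\Gamma)$ is therefore the $L^1$-limit of rational functions $h_n$ which are bounded in $L^p(\Gamma)$. The sequence $\CC_\Gamma h_n$ is bounded in $E^q(D)$ and tends to $\CC_\Gamma h$ locally uniformly. This proves $(b)$.

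The assertions about $M_\Gamma$ follow from Proposition \ref{compprop} and Example \ref{sharpex}.\qed

\subsection{Proof of Corollary \ref{smirnovcor}}
By Proposition \ref{compprop}, $(c)$ holds if and only if $U_\Gamma\in L^s(\Gamma)$ for all $s<\infty$. Since $s\to\infty$ as $q\to p$, this is equivalent to $(b)$. It also follows from $(a)$, by the closed graph theorem and the case $p=1$ of Theorem \ref{measureth}.

Conversely, suppose $U_\Gamma\in L^s(\Gamma)$ and let $\|\sigma\|\le1$. On the set $\{U_\Gamma\le t\}$, arclength is at most $t$ times the admissible measure $U_\Gamma^{-1}|dz|$. By Theorem \ref{T1th},
\[
|\{z\in\Gamma:\CC_*\sigma(z)>\lambda\}|\le Ct^{-s}+Ct/\lambda.
\]
Taking $t=\lambda^{1/(s+1)}$, we see that $\CC_*\sigma$ is bounded in $L^q(\Gamma)$, uniformly in $\sigma$, for every $q<s/(s+1)$.

Now let $\sigma$ be supported on $\Gamma$. Since $\Gamma=\partial D_-$, there are finitely supported complex measures $\sigma_n$ such that
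\begin{equation}\label{approx}
\supp\sigma_n\subset D_-,\qquad\|\sigma_n\|\le\|\sigma\|,\qquad\CC\sigma_n\to\CC\sigma\ \text{ locally uniformly in }D_+.
\end{equation}
Each $\CC\sigma_n$ is analytic in a neighborhood of $\overline{D}_+$, so the sequence is bounded in $E^q(D_+)$. Hence $\CC\sigma\in E^q(D_+)$ for $q<s/(s+1)$. Letting $s\to\infty$, we obtain $(a)$.\qed

\section{Cauchy integrals of bounded type}\label{nevsec}

We now pass from the Smirnov classes to the Nevanlinna class. Recall that $\varphi$, $\omega$, and $k$ were defined in Subsection \ref{classsubsec}.

\begin{theorem}\label{nevth}
Let $\Gamma$ be a rectifiable Jordan curve. The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $\CC_\Gamma h\in N(D_+)$ for every $h\in C(\Gamma)$.
\item $\CC\sigma\in N^+(D_+)$ for every complex measure $\sigma$ on $\Gamma$.
\item $\int_\Gamma\log M_\Gamma\,d\omega<\infty$.
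\item $\log\varphi'\in H^1$.
\item There is a function $w\ge0$ with $\log w\in L^1(\omega)$ such that $w\omega$ has linear growth.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition $(d)$ implies that $\varphi'$ is outer. Thus $(c)$ is a sufficient condition for $D_+$ to be a Smirnov domain. For Carleson curves, the Smirnov property is due to Zinsmeister \cite{Zi}.
\end{remark}

\begin{remark}
Statements $(a)$ and $(c)$ are also equivalent for $D_-$ and its harmonic measure. Indeed, let $z_0\in D_+$. The map $\zeta=1/(z-z_0)$ takes $D_-$ onto a bounded domain and is bi-Lipschitz on $\Gamma$. It takes $\CC_\Gamma h$ to $\zeta$ times the Cauchy integral of $\zeta^{-1}h(z_0+\zeta^{-1})$ over the image curve, see Section 3 of \cite{Le}.
\end{remark}

\subsection{Proof of Theorem \ref{nevth}}
Clearly $(b)$ implies $(a)$. We show that $(a)$ implies both $(c)$ and $(d)$, that each of these implies $(e)$, and that $(e)$ implies $(b)$. The constants may now depend on $\Gamma$ and $\varphi$.

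\subsubsection{Proof that $(a)$ implies $(c)$}
Let $\sigma$ be the sum of $\omega$ and arclength. We will prove the stronger statement
\begin{equation}\label{logM}
\int_\Gamma\log^+M_\sigma\,d\omega<\infty.
\end{equation}
The functional
\[
\tau(h)=\sup_{\rho<1}\int_\T\log\big(1+|\CC_\Gamma h(\varphi(\rho\zeta))|\big)\,dm(\zeta)
\]
is even, subadditive, and lower semicontinuous on $C(\Gamma)$. It is finite by $(a)$. By Baire's theorem it is bounded on some ball, and hence on every ball. Fatou's lemma and the approximation used in the proof of Theorem \ref{curveth} give a constant $\tau_0$ such that
\begin{equation}\label{logbound}
\int_G\log\big(1+|\CC(g|dz|)|\big)\,d\omega\le\tau_0
\end{equation}
whenever $g$ is a Borel function with $|g|\le1$ and $G\subset\Gamma$ is a compact set disjoint from $\supp g$.

For $j\ge0$, let $t_j=\exp(2^j)$ and
\[
Y_j=\{z\in\Gamma:t_j<M_\sigma(z)\le t_{j+1},\ k(z)\le t_j^{1/4}\}.
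\]
Choose compact sets $E_j\subset Y_j$ with $\omega(E_j)\ge\omega(Y_j)/2$. Let $J$ be the set of indices for which $\omega(E_j)>t_j^{-1/4}$. By Theorem \ref{capth}$(b)$, $\gamma(E_j)\le C/t_j$. For $j\in J$, we may therefore apply Lemma \ref{testlemma} to $\omega$ and $E_j$ with $A=ct_j^{3/4}$. This gives $R_j$, $B_j$, and $f_j$. The function $g_j=t_j^{-1/4}kf_j$ satisfies
\[
|g_j|\le1_{R_j},\qquad|\CC(g_j|dz|)|=t_j^{-1/4}|\CC(f_j\omega)|>ct_j^{1/2}\ \text{ on }B_j.
\]
We apply \eqref{logbound} to finite sums $g=\sum\epsilon_jg_j$, with $G$ the corresponding union of the sets $B_j$. Averaging over the signs and using \eqref{signs}, we get
\[
\frac1{64}\sum_{j\in J}\omega(E_j)\log(1+ct_j^{1/2})\le\tau_0.
\]
Hence $\sum_{j\in J}2^j\omega(Y_j)<\infty$. The sum over $j\notin J$ converges by the definition of $J$. Thus $\log^+M_\sigma$ is $\omega$-integrable on $\bigcup_jY_j$.

By Vitali's lemma, $\{M_\sigma>t\}$ is covered by disks whose radii sum to at most $5\|\sigma\|/t$, so $M_\sigma<\infty$ a.e. on $\Gamma$. Finally, if $t_j<M_\sigma(z)\le t_{j+1}$ and $z\notin Y_j$, then $\log M_\sigma(z)\le2^{j+1}<8\log k(z)$. In view of \eqref{kdef}, this proves \eqref{logM}.

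\subsubsection{Proof that $(a)$ implies $(d)$}
Let $z\in\D$. By Prawitz's theorem (see Chapter 8 of \cite{Po}), the normalized univalent functions form a bounded subset of $H^{1/4}$. We apply this to
\[
\zeta\mapsto\frac{\varphi\big(\frac{\zeta+z}{1+\bar z\zeta}\big)-\varphi(z)}{(1-|z|^2)\varphi'(z)}.
\]
By Chebyshev's inequality, there is an absolute constant $C_1$ such that the set
\[
X=\{\zeta\in\T:|\varphi(\zeta)-\varphi(z)|<r\},\qquad r=C_1(1-|z|)|\varphi'(z)|,
\]
has harmonic measure at least $1/2$ at $z$. The Poisson kernel at $z$ is at most $2/(1-|z|)$, so $m(X)\ge(1-|z|)/4$. For $\zeta\in X$, we have $\varphi(X)\subset D(\varphi(\zeta),2r)$, and hence
\[
M_\omega(\varphi(\zeta))\ge\frac{m(X)}{2r}\ge\frac1{8C_1|\varphi'(z)|}.
\]
The function $u=(\log^+(8C_1M_\omega\circ\varphi))^{1/2}$ lies in $L^2(\T)$ by \eqref{logM}. We have shown that its Poisson integral satisfies
\[
\Big(\log^+\frac1{|\varphi'(z)|}\Big)^{1/2}\le2P[u](z),\qquad z\in\D.
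\]
Therefore the nontangential maximal function of $\log^+(1/|\varphi'|)$ is integrable. The same is true of $\log^+|\varphi'|$, because $\varphi'\in H^1$. The theorem of Burkholder, Gundy, and Silverstein \cite{BGS} states that an analytic function lies in $H^1$ if its real part has an integrable nontangential maximal function. This gives $(d)$.

\subsubsection{Proof that each of $(c)$ and $(d)$ implies $(e)$}
If $(c)$ holds, then $w=1/(kM_\Gamma)$ has the required properties, by \eqref{kdef} and Lemma \ref{normlemma}.

Suppose $(d)$ holds. For $\zeta\in\T$, let
\[
\Theta(\zeta)=\sup_{0\le\rho<1}\max\{|\varphi'(\rho\zeta)|,|\varphi'(\rho\zeta)|^{-1}\}\ge1.
\]
Then $\log\Theta\in L^1(\T)$ by the Hardy--Littlewood maximal theorem. Fix $T\ge1$ and a disk $D(x,r)$, and let
\[
X=\{\zeta\in\T:\Theta(\zeta)\le T,\ \varphi(\zeta)\in D(x,r)\}.
\]
We claim that $m(X)\le4T^3r$. We may assume that $r\le1/2$. The set $\{\rho\zeta:\zeta\in X,\ 1-r/T<\rho<1\}$ has area at least $\pi m(X)r/T$. The function $\varphi$ maps it injectively into $D(x,2r)$, with Jacobian at least $T^{-2}$. Hence $\pi m(X)rT^{-3}\le4\pi r^2$, as claimed.

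Let $w=\Theta^{-4}\circ\varphi^{-1}$. Then $\log w\in L^1(\omega)$, and the claim with $T=2^{j+1}$ gives
\[
\int_{D(x,r)}w\,d\omega\le\sum_{j\ge0}2^{-4j}\cdot4\cdot2^{3(j+1)}r=64r.
\]

\subsubsection{Proof that $(e)$ implies $(b)$}
Multiplying $w$ by a constant, we may assume that $\nu=w\omega$ satisfies $M_\nu\le1$. By Theorem \ref{jonesth}, $U_\nu^2w\in L^1(\omega)$. Since $\log w\in L^1(\omega)$, it follows that $\log^+U_\nu\in L^1(\omega)$. Hence the function $w_1=\min\{1,w/U_\nu\}$ satisfies $\log w_1\in L^1(\omega)$. Let $O$ be the bounded outer function with $|O|=(w_1\circ\varphi)^2$ on $\T$.

The measure $w_1\omega$ is dominated by $U_\nu^{-1}\nu$, which is admissible by Lemma \ref{normlemma}. Integrating the weak type estimate of Theorem \ref{T1th}, we obtain
\[
\int_\Gamma(\CC_*\sigma)^{1/2}w_1\,d\omega\le C\|\sigma\|^{1/2}
\]
for every complex measure $\sigma$ on $\C$. Given $\sigma$ on $\Gamma$, choose $\sigma_n$ as in \eqref{approx}. The functions $O\cdot(\CC\sigma_n\circ\varphi)$ belong to $H^\infty$, and the last inequality shows that they are bounded in $H^{1/2}$. Hence $O\cdot(\CC\sigma\circ\varphi)\in H^{1/2}$, and so $\CC\sigma\in N^+(D_+)$. This completes the proof of Theorem \ref{nevth}.\qed

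\subsection{Smirnov's condition is not sufficient}

\begin{corollary}\label{excor}
There is a Smirnov domain $D_+$ bounded by a rectifiable quasicircle $\Gamma$, and a function $h\in C(\Gamma)$, such that $\CC_\Gamma h\notin N(D_+)$.
\end{corollary}
\begin{proof}
We modify the construction of Duren, Shapiro, and Shields \cite{DSS}. There is a nonzero positive singular measure on $\T$ whose Herglotz integral $H$ satisfies $(1-|z|^2)|H'(z)|\le1/2$, see \cite{DSS, Ka}. Since the measure is singular, the positive functions $u_\rho(\zeta)=\operatorname{Re}H(\rho\zeta)$, $0<\rho<1$, are not uniformly integrable on $\T$. We can therefore choose $\rho_j<1$ such that
\[
\int_\T2^{-j}u_{\rho_j}\log^+(2^{-j}u_{\rho_j})\,dm\ge j,\qquad j\ge1.
\]
Then $u=\sum_j2^{-j}u_{\rho_j}$ is integrable, but $u\log^+u$ is not. The Herglotz integral of $u$ is $F(z)=\sum_j2^{-j}H(\rho_jz)$, and it satisfies $(1-|z|^2)|F'(z)|\le1/2$.

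Define $\varphi$ by $\varphi'=e^{-F}$. Since $(1-|z|^2)|\varphi''/\varphi'|\le1/2$, Becker's criterion \cite{Be} shows that $\varphi$ maps $\D$ conformally onto the interior of a quasicircle. Since $\varphi'$ is a bounded outer function, the curve is rectifiable and the domain is Smirnov. By a theorem of M.~Riesz (Theorem 4.4 of \cite{Du}), the real part of an $H^1$ function belongs to $L\log L$ whenever it is positive. Thus $\log\varphi'=-F\notin H^1$, and Theorem \ref{nevth} provides $h$.
\end{proof}

\section{Conclusions}

The loss of integrability of Cauchy integrals over a rectifiable curve is measured by one geometric function. For $p>1$ and $q<p$, the operator $\SG$ maps $L^p$ to $L^q$ exactly when multiplication by $U_\Gamma$ does. At the two ends of the scale the curvature term can be omitted. Smirnov's theorem holds exactly when all powers of $M_\Gamma$ are integrable, and all Cauchy integrals are of bounded type exactly when $\log M_\Gamma$ is integrable with respect to harmonic measure.

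We have not determined when $\SG$ maps $L^1$ to $L^q$ for a single $q<1$. In that case our arguments show that the condition $U_\Gamma\in L^{q/(1-q)}$ is necessary, and that it is sufficient if the target exponent $q$ is replaced by any smaller one.

\appendix
\section{Proof of Lemma \ref{factlemma}}\label{app}

The three steps below are the exhaustion argument of Nikishin \cite{Ni}, the truncation proof of Grothendieck's inequality, and the separation argument of Pietsch and Maurey; see \cite{DJT, Ma}. We may assume that $R\ne\emptyset$. For a bounded Borel function $f$ on $R$, write $Tf=\CC(f\mu)|_B$.

{\it Step 1.} Call a Borel set $Z\subset B$ of positive measure {\it bad} if there is an $f$ with $|f|\le1$ such that $|Tf|>A/\mu(Z)$ on $Z$. Choose a maximal disjoint family of bad sets $Z_j$, with associated functions $f_j$. The family is at most countable. Every finite sum $f=\sum\epsilon_j\mu(Z_j)f_j$ satisfies $|f|\le1$. By \eqref{signs}, we have $|Tf|>A$ with probability at least $1/2$ at each point of the sets $Z_j$ involved. Hence \eqref{inmeasure} gives $\sum_j\mu(Z_j)\le2\delta$.

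The set $B'=B\setminus\bigcup_jZ_j$ contains no bad set. Therefore $\mu(\{z\in B':|Tf(z)|>\lambda\})\le A/\lambda$ whenever $|f|\le1$. Integrating in $\lambda$, we find
\begin{equation}\label{half}
\int_{B'}|Tf|^{1/2}d\mu\le2\big(A\sup|f|\big)^{1/2}.
\end{equation}

{\it Step 2.} Let $Q$ be the least constant such that
\begin{equation}\label{vector}
\int_{B'}\Big(\sum_i|Tf_i|^2\Big)^{1/4}d\mu\le Q\,\sup_R\Big(\sum_i|f_i|^2\Big)^{1/4}
\end{equation}
for all finite families $(f_i)$. It is finite because the kernel of $T$ is bounded. We claim that $Q\le CA^{1/2}$.

Suppose $\sum_i|f_i|^2\le1$, and let $g_\epsilon=\sum_i\epsilon_if_i$. Write $g_\epsilon=g'_\epsilon+g''_\epsilon$, where $g'_\epsilon=g_\epsilon1_{\{|g_\epsilon|\le t\}}$. Then
\[
\E|g''_\epsilon|^2\le t^{-2}\,\E|g_\epsilon|^4\le3t^{-2}.
\]
The expectation is a finite sum, so \eqref{vector} applies to the normalized family $(g''_\epsilon)$. By Khintchine's inequality, \eqref{half}, and Jensen's inequality,
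\begin{align*}
c\int_{B'}\Big(\sum_i|Tf_i|^2\Big)^{1/4}d\mu
&\le\E\int_{B'}|Tg'_\epsilon|^{1/2}d\mu+\int_{B'}\big(\E|Tg''_\epsilon|^2\big)^{1/4}d\mu\\
&\le2(At)^{1/2}+(3t^{-2})^{1/4}Q.
\end{align*}
Taking the supremum over $(f_i)$ and choosing a large absolute constant $t$ proves the claim.

By Chebyshev's inequality, there is thus a constant $C_0$, depending only on $\delta$, such that every finite family satisfies
\begin{equation}\label{cheb}
\sum_i|Tf_i|^2\le C_0A^2\sup_R\sum_i|f_i|^2
\end{equation}
outside a subset of $B$ of measure at most $3\delta$.

{\it Step 3.} Let $V$ be the set of all $v\in L^\infty(\mu|_B)$ with $0\le v\le1$ and $\int_B(1-v)d\mu\le3\delta$. Let $\mathcal P$ be the set of probability measures on $R$. Both sets are convex and weak$^*$ compact. Each finite family $(f_i)\subset C(R)$ defines a continuous affine function
\[
\Phi(v,\beta)=\int_B\sum_i|Tf_i|^2v\,d\mu-C_0A^2\int_R\sum_i|f_i|^2d\beta
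\]
on $V\times\mathcal P$, and these functions form a convex cone. By \eqref{cheb}, each of them is nonpositive somewhere: take for $v$ a characteristic function and for $\beta$ a point mass.

If finitely many of these functions were nowhere simultaneously nonpositive, then separation of convex sets in Euclidean space would give a convex combination which is positive everywhere. This is impossible. By compactness, there is a pair $(v,\beta)$ such that
\[
\int_B|Tf|^2v\,d\mu\le C_0A^2\int_R|f|^2d\beta
\]
for all $f\in C(R)$. Approximation in $L^2(\mu|_R+\beta)$ extends this inequality to all bounded Borel functions.

Write $\beta=u\mu+\beta_0$, where $\beta_0$ is carried by a Borel set $Z$ with $\mu(Z)=0$, and let $R'=\{z\in R\setminus Z:u(z)\le1/\delta\}$. Then $\mu(R\setminus R')\le\delta$, and $\beta\le\mu/\delta$ on $R'$. This proves the lemma with $C_\delta=C_0/\delta$.\qed

\end{document}
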